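\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[UKenglish]{babel}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{COUNTING $\tau$-EXCEPTIONAL SEQUENCES OF EVERY LENGTH OVER ALL NAKAYAMA ALGEBRAS}
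\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Msapato counted the complete $\tau$-exceptional sequences over four families of Nakayama algebras. We give one formula, valid for every Nakayama algebra, for the number of $\tau$-exceptional sequences of any length and for the number of signed sequences with any given number of shifted terms. We show that a complete sequence is determined by the tops of its terms, and that the lists of tops which occur are certain parking functions. The formula comes from a reduction to Dynkin quivers. This reduction also covers monomial algebras on arbitrarily oriented lines and cycles, and all $\tau$-tilting finite algebras with radical square zero.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra with $n$ simple modules over an algebraically closed field $\F$. When $A$ is hereditary, an \textit{exceptional sequence} is a sequence of indecomposable modules without self-extensions, with no non-zero homomorphisms or extensions from a later term to an earlier one. It is \textit{complete} if it has $n$ terms. The braid group acts transitively on the complete sequences \cite{CB,Rin94}, and their number is known for all Dynkin algebras \cite{Sei,ONA}. Sequences of arbitrary length were counted, together with their relatively projective terms, by Igusa \cite{Igu} in type A and by Igusa and Sen \cite{IS} in types B and C.

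Buan and Marsh \cite{BM} extended the notion to arbitrary algebras by defining \textit{$\tau$-exceptional sequences} and \textit{signed $\tau$-exceptional sequences}. Write $\Gamma_n^t$ and $\Lambda_n^t$ for the linear and the cyclic Nakayama algebra on $n$ vertices whose relations are the paths of length $t$. Msapato \cite{Msa} found closed formulas for the number of complete $\tau$-exceptional sequences over $\Gamma_n^2$, $\Lambda_n^2$ and $\Lambda_n^n$, gave a recurrence for $\Gamma_n^{n-1}$, and explained why the method does not reach the other values of $t$.

Since then, $\tau$-exceptional sequences have been described by ordered $\tau$-rigid modules \cite{MT} and by chains of wide subcategories \cite{BaH}. Their mutation is transitive over Nakayama algebras \cite{BKT}. For $\tau$-tilting finite $A$, the sequences over $A/I$ with $I\subseteq\rad A$ inject into those over $A$ \cite{BHM}. The complete \emph{signed} sequences are the orderings of the support $\tau$-tilting pairs \cite{BM}, and for Nakayama algebras these pairs were classified and counted in \cite{Ada,Asa,GS}. We know of no earlier count of the unsigned sequences over a general Nakayama algebra, or even over $\Gamma_n^3$.

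Our main result, Theorem \ref{thm:nakayama}, counts the sequences of every length, signed or unsigned, over every Nakayama algebra. If $A$ is connected and its indecomposable projectives have lengths $c_1,\dots,c_n$, it says in particular that the number of complete $\tau$-exceptional sequences is
$$ n!\sum\ \prod_{j=1}^{r}\frac{(s_j-1)^{s_j-1}}{s_j!}. $$
The sum runs over all ways of cutting the circle $\mathbb{Z}/n\mathbb{Z}$ into consecutive blocks, of sizes $s_1,\dots,s_r$, such that a block starting at $a$ has size at most $c_a$. Theorem \ref{thm:tops} explains this number by a bijection with parking functions. We deduce closed formulas for $\Gamma_n^t$ and $\Lambda_n^t$ for all $n$ and $t$. For example, $\Gamma_n^{n-1}$ has $(n+1)^{n-1}-(n-1)^{n-1}$ complete sequences.

The key step is Proposition \ref{prop:key}. It implies that the simple objects of a chain of wide subcategories are all defined over a single \emph{hereditary} quotient of $A$. This holds well beyond Nakayama algebras, and the resulting Theorem \ref{thm:reduction} also gives the count for monomial algebras on lines and cycles of any orientation and for algebras with radical square zero.

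\section{Definitions and Notation}

Throughout, $A=\F Q/I$, where $Q$ is a finite quiver with vertices $1,\dots,n$ and arrow set $Q_1$, and $I$ is an admissible ideal. Modules are finite dimensional representations, taken up to isomorphism. Paths are composed from left to right, the length of a path is its number of arrows, and $\xi p$ is the image of a vector $\xi$ under a path $p$. The simple and the indecomposable projective module at $i$ are $S_i$ and $P_i$. The algebra is \textit{monomial} if $I$ is generated by paths.

A module $M$ is \textit{$\tau$-rigid} if $\Hom(M,\tau M)=0$, and its \textit{$\tau$-perpendicular category} is
$$J(M)=\{X : \Hom(M,X)=0=\Hom(X,\tau M)\}.$$
The algebra is \textit{$\tau$-tilting finite} if it has finitely many indecomposable $\tau$-rigid modules.

\begin{definition}{\textbf{$\tau$-exceptional sequence}} \cite[Definition 1.3]{BM}.
A sequence $(M_1,\dots,M_k)$ of indecomposable modules is \textit{$\tau$-exceptional} if $M_k$ is $\tau$-rigid and $(M_1,\dots,M_{k-1})$ is $\tau$-exceptional in the module category $J(M_k)$. It is \textit{complete} if $k=n$. It determines categories $\cW_0=\module A$ and $\cW_i=J_{\cW_{i-1}}(M_{k+1-i})$, and $M_{k+1-i}$ is \textit{relatively projective} if it is projective in $\cW_{i-1}$. A \textit{signed} sequence is a $\tau$-exceptional sequence together with a subset of its relatively projective terms, called the \textit{shifted} terms.
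\end{definition}

For $\tau$-tilting finite $A$, let $E_{k,m}(A)$ be the number of signed sequences of length $k$ with $m$ shifted terms. The empty sequence is included. Put
$$N_A=\sum_{k,m\geq 0}E_{k,m}(A)\,z^m\frac{y^k}{k!}.$$
Setting $z=0$ counts unsigned sequences, and setting $z=1$ counts all signed sequences. We write $E(A)=E_{n,0}(A)$ for the number of complete $\tau$-exceptional sequences.

\begin{definition}{\textbf{Free set.}}
Let $A$ be monomial. For $U\subseteq Q_1$, let $Q_U$ be the quiver with all the vertices of $Q$ and with arrow set $U$. We call $U$ \textit{free} if every path of $Q_U$ is non-zero in $A$. In that case $A/\langle Q_1\setminus U\rangle=\F Q_U$.
\end{definition}

\begin{definition}{\textbf{Unbranched relations.}}
A path $\alpha_1\cdots\alpha_r$ is \textit{unbranched} if, for every $1\leq i<r$, the following products vanish in $A$:
$$\alpha_i\gamma \text{ for all arrows } \gamma\neq\alpha_{i+1},\qquad \gamma\alpha_{i+1} \text{ for all arrows } \gamma\neq\alpha_i .$$
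We say that $A$ has \textit{unbranched relations} if $I$ is generated by unbranched paths.
\end{definition}

Subpaths of unbranched paths are unbranched. Every path is unbranched if the underlying graph of $Q$ is a line or a cycle, or if $\rad^2A=0$.

Our formulas are written in terms of the polynomials
\begin{equation}\label{eq:q}
q_1=1+(1+z)y,\qquad q_s=\sum_{k=1}^{s}\binom{s-1}{k-1}\frac{y^k}{k!}\prod_{j=1}^{k-1}(s-1+jz)\quad(s\geq2).
\end{equation}
Each $q_s$ has degree $s$ in $y$. At $z=0$ its leading coefficient is $(s-1)^{s-1}/s!$, where $0^0=1$. We write $[x^m]f$ for the coefficient of $x^m$ in $f$.

\section{Preliminary Results}

A \textit{brick} is a module with endomorphism ring $\F$. A \textit{semibrick} is a set of bricks with no non-zero maps between distinct members. A subcategory is \textit{wide} if it is closed under kernels, cokernels and extensions. Let $\Filt\cS$ denote the category of modules having a filtration with factors in $\cS$. We use the following known results.

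\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \cite{Rin76} The map $\cS\mapsto\Filt\cS$ is a bijection from semibricks to wide subcategories. Its inverse takes the set of simple objects.
\item \cite{DIJ} The algebra $A$ is $\tau$-tilting finite if and only if it has finitely many bricks.
\item \cite[Theorem 3.8]{Jas}, \cite[Theorem 4.12]{DIRRT} If $M$ is indecomposable and $\tau$-rigid, then $J(M)$ is wide and is equivalent to the module category of an algebra with $n-1$ simple modules.
\item \cite[Theorem 4.18]{DIRRT}, \cite[Proposition 6.15]{BuH} If $A$ is $\tau$-tilting finite, then $M\mapsto J(M)$ is a bijection from indecomposable $\tau$-rigid modules to wide subcategories with $n-1$ simple objects.
\end{enumerate}
\end{theorem}

By (2), $J(M)$ is $\tau$-tilting finite whenever $A$ is. Sorting signed sequences by their last term gives
\begin{equation}\label{eq:last}
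\frac{\partial N_A}{\partial y}=\sum_{M}N_{J(M)}+z\sum_{i=1}^nN_{J(P_i)},
\end{equation}
where $M$ runs over the indecomposable $\tau$-rigid modules. The next lemma is the signed form of the interleaving theorems in \cite[Section 3]{Msa}.

\begin{lemma}\label{lem:product}
If $A$ and $B$ are $\tau$-tilting finite, then $N_{A\times B}=N_AN_B$.
\begin{proof}
For an indecomposable $\tau$-rigid $A$-module $M$, the $\tau$-perpendicular category over $A\times B$ is $J(M)\oplus\module B$, and similarly for $B$-modules. By \eqref{eq:last} and induction on the number of simple modules, $\partial_yN_{A\times B}=(\partial_yN_A)N_B+N_A\,\partial_yN_B$. Both $N_{A\times B}$ and $N_AN_B$ equal $1$ at $y=0$.
\end{proof}
\end{lemma}

\begin{definition}{\textbf{Flag.}}
A \textit{flag of length $k$} is a sequence $\sigma=(\cS_0,\dots,\cS_k)$ of semibricks such that $\cS_0=\{S_1,\dots,S_n\}$, $|\cS_i|=n-i$ and $\cS_i\subseteq\Filt\cS_{i-1}$. Its \textit{weight} is $(1+z)^dy^k/k!$, where $d$ is the number of indices $i$ with $\cS_i\subseteq\cS_{i-1}$. Its \textit{support} is the set of arrows which act non-trivially on at least one module in $\cS_0\cup\dots\cup\cS_k$.
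\end{definition}

The bijection in the next proof is the known correspondence with chains of wide subcategories; see \cite{BaH}.

\begin{lemma}\label{lem:flags}
If $A$ is $\tau$-tilting finite, then $N_A$ is the sum of the weights of all flags.
\begin{proof}
Apply Theorem \ref{thm:known}(3) and (4) repeatedly. It follows that $(M_1,\dots,M_k)\mapsto(\cW_0,\dots,\cW_k)$ is a bijection onto the descending chains of wide subcategories which start at $\module A$ and in which $\cW_i$ has $n-i$ simple objects. By Theorem \ref{thm:known}(1), these chains correspond to flags.

It remains to show that $M=M_{k+1-i}$ is projective in $\cW_{i-1}$ exactly when $\cS_i\subseteq\cS_{i-1}$. Work inside $\cW_{i-1}$. If $P$ is the projective cover of $S\in\cS_{i-1}$, then $J(P)=\Filt(\cS_{i-1}\setminus\{S\})$. This gives one implication. Conversely, if $\cS_i=\cS_{i-1}\setminus\{S\}$, then $J(M)=J(P)$, so $M=P$ by Theorem \ref{thm:known}(4).
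\end{proof}
\end{lemma}

We now come to the statement on which the rest of the paper depends.

\begin{proposition}\label{prop:key}
Let $\cX$ be a set of $A$-modules such that every non-zero map between members of $\cX$ is injective or surjective. Let $p=\alpha_1\cdots\alpha_r$ be an unbranched path. If each $\alpha_i$ acts non-trivially on some member of $\cX$, then so does $p$.
\begin{proof}
We use induction on $r$, the case $r=1$ being the hypothesis. Let $r\geq2$ and write $\alpha_i\colon v_{i-1}\to v_i$. By induction there are $X,Y\in\cX$ such that $\alpha_1\cdots\alpha_{r-1}$ acts non-trivially on $X$ and $\alpha_2\cdots\alpha_r$ acts non-trivially on $Y$. In particular $X$ and $Y$ have Loewy length, and hence dimension, at least $r$. Suppose that $p$ acts as zero on both.

Choose $\xi_0\in X_{v_0}$ such that the vectors $\xi_i=\xi_0\alpha_1\cdots\alpha_i$ satisfy $\xi_{r-1}\neq0$. Choose a linear form $\lambda_r$ on $Y_{v_r}$ such that the forms $\lambda_i(\eta)=\lambda_r(\eta\,\alpha_{i+1}\cdots\alpha_r)$ on $Y_{v_i}$ satisfy $\lambda_1\neq0$. Extend each $\lambda_i$ by zero at the other vertices. Our supposition gives $\xi_r=0$ and $\lambda_0=0$. Since $p$ is unbranched, for $1\leq i\leq r-1$ and every arrow $\gamma$ we have
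$$\xi_i\gamma=\begin{cases}\xi_{i+1}&\text{if }\gamma=\alpha_{i+1},\\0&\text{otherwise,}\end{cases}
\qquad
\lambda_i(\eta\gamma)=\begin{cases}\lambda_{i-1}(\eta)&\text{if }\gamma=\alpha_{i},\\0&\text{otherwise.}\end{cases}$$
Define $f\colon Y\to X$ by $f(\eta)=\sum_{i=1}^{r-1}\lambda_i(\eta)\xi_i$. This map sends $Y_v$ into $X_v$ for each vertex $v$, and
$$f(\eta\gamma)=\sum_{\substack{2\leq i\leq r-1\\ \alpha_i=\gamma}}\lambda_{i-1}(\eta)\,\xi_i=f(\eta)\gamma .$$
So $f$ is a homomorphism.

The span of $\xi_1,\dots,\xi_{r-1}$ is a submodule of Loewy length at least $r-1$, so these vectors are linearly independent. As $\lambda_1\neq0$, we get $f\neq0$. The image of $f$ has dimension at most $r-1$, so $f$ is neither injective nor surjective. This is a contradiction.
\end{proof}
\end{proposition}

For a connected Dynkin quiver $\Delta$, define
$$p_\Delta=\sum_{V\subseteq\Delta_1}(-1)^{|\Delta_1\setminus V|}N_{\F\Delta_V}.$$

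\begin{theorem}\label{thm:reduction}
Let $A=\F Q/I$ have unbranched relations. Then $A$ is $\tau$-tilting finite if and only if $Q_U$ is a disjoint union of Dynkin quivers for every free set $U$. In that case
\begin{equation}\label{eq:reduction}
N_A=\sum_{U\text{ free}}\ \prod_{\Delta}p_\Delta,
\end{equation}
where $\Delta$ runs over the connected components of $Q_U$.
\begin{proof}
Let $\cX$ be as in Proposition \ref{prop:key}, and let $U$ be the set of arrows acting non-trivially on some member of $\cX$. We claim that $U$ is free. Otherwise $Q_U$ contains one of the unbranched paths generating $I$. By the proposition this path acts non-trivially on an $A$-module, which is impossible.

Taking $\cX$ to be a single brick shows that the bricks of $A$ are the bricks of the algebras $\F Q_U$ with $U$ free. A finite dimensional path algebra has finitely many bricks exactly when its quiver is a union of Dynkin quivers. So the first statement follows from Theorem \ref{thm:known}(2).

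Now take $\cX=\cS_0\cup\dots\cup\cS_k$ for a flag. If $X\in\cS_i$ and $Y\in\cS_j$ with $i\leq j$, then both lie in the wide subcategory $\Filt\cS_i$, where $X$ is simple. Hence non-zero maps $X\to Y$ are injective and non-zero maps $Y\to X$ are surjective. By the claim, the support of every flag is free.

Let $\Pi_U$ be the total weight of the flags with support exactly $U$, so that $N_A=\sum_{U\text{ free}}\Pi_U$ by Lemma \ref{lem:flags}. Fix a free set $U$. Homomorphisms and submodules of $\F Q_U$-modules are the same over $\F Q_U$ as over $A$. So the flags of $A$ with support contained in $U$ are exactly the flags of $\F Q_U$, with the same weights. Thus $N_{\F Q_U}=\sum_{V\subseteq U}\Pi_V$. Subsets of free sets are free, so M\"obius inversion gives
$$\Pi_U=\sum_{V\subseteq U}(-1)^{|U\setminus V|}N_{\F Q_V}.$$
By Lemma \ref{lem:product}, this sum factors as $\prod_\Delta p_\Delta$.
\end{proof}
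\end{theorem}

Passing to a quotient algebra while keeping the same semibricks is also the starting point of the lifting construction in \cite{BHM}. What Proposition \ref{prop:key} adds is that every flag comes from a hereditary quotient.

\section{The hereditary case}

In this section we calculate the polynomials $p_\Delta$. The following recurrence is a signed version of the one used in \cite{ONA}.

\begin{lemma}\label{lem:dynkin}
Let $Q$ be a connected Dynkin quiver with underlying graph $\Delta$ and Coxeter number $h$. Then $N_{\F Q}$ depends only on $\Delta$. Writing $N_\Delta$ for it, and $\Delta-i$ for the graph with the vertex $i$ deleted, we have
$$\frac{\partial N_\Delta}{\partial y}=\Big(\frac h2+z\Big)\sum_{i=1}^nN_{\Delta-i}.$$
\begin{proof}
Every indecomposable module $M$ is $\tau$-rigid. The category $J(M)$ consists of the modules $X$ with $\Hom(M,X)=0=\Ext^1(M,X)$. It is the module category of a union of Dynkin quivers \cite{GL}, and its derived category is the right perpendicular category of $M$ in $D^b(\module\F Q)$. For $M=P_i$ the underlying graph is $\Delta-i$.

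The indecomposable objects of $D^b(\module\F Q)$ are the $\tau^jP_i$ with $j\in\mathbb{Z}$, and $\tau^h$ acts on them as the shift $[-2]$; see \cite{Hap,MY}. So each indecomposable module $M$ is a shift of exactly two of the objects $\tau^jP_i$ with $0\leq j<h$. If $M$ is a shift of $\tau^jP_i$, then $J(M)$ is derived equivalent to $J(P_i)$, and so it also has graph $\Delta-i$. By induction on $n$ and Lemma \ref{lem:product}, we get $2\sum_MN_{J(M)}=h\sum_iN_{\Delta-i}$. Now apply \eqref{eq:last}.
\end{proof}
\end{lemma}

This determines $p_\Delta$ for every Dynkin diagram. To solve the recurrence in type A, put
$$\varphi(u)=(1+u+zyu)(1+zyu)^{1/z}\in\mathbb{Q}[y,z][[u]].$$
For an integer $m\geq1$ we have $\varphi^m=\sum_i\binom mi u^i(1+zyu)^{m/z+m-i}$, and hence
\begin{equation}\label{eq:coeff}
k!\,[y^ku^l]\,\varphi^m=\binom{m}{l-k}\prod_{j=1}^k\big(m+(m-l+j)z\big).
\end{equation}
Let $V(x)$ be the power series with $V=x\varphi(V)$. For a power series $\psi$ and $m\geq1$, Lagrange inversion \cite[Section 5.4]{Sta} states that
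\begin{equation}\label{eq:lagrange}
m\,[x^m]\psi(V)=[u^{m-1}]\,\psi'(u)\varphi(u)^m .
\end{equation}

\begin{proposition}\label{prop:typeA}
Let $a_n$ denote $N_\Delta$ for $\Delta$ of type $A_n$, with $a_0=1$. Then $a_n=[x^{n+1}]V$ and
$$\sum_{s\geq1}q_sx^s=1-\frac1{\varphi(V)}.$$
Moreover $p_\Delta=q_s$ for every quiver $\Delta$ of type $A_s$.
\begin{proof}
For $m\geq2$, equations \eqref{eq:coeff} and \eqref{eq:lagrange} give
\begin{align}
k!\,[y^kx^m]V&=\frac1m\binom m{k+1}\prod_{j=2}^{k+1}(m+jz),\label{eq:V}\\
k!\,[y^kx^m]V^2&=\frac2m\binom m{k+2}\prod_{j=3}^{k+2}(m+jz).\label{eq:V2}
\end{align}
Comparing these, we find that $\partial_y[x^m]V=(m/2+z)[x^m]V^2$, and that $[x^m]V=1$ at $y=0$. Also $[x]V=1$. In type $A_n$ we have $h=n+1$, so Lemma \ref{lem:dynkin} reads
$$\partial_ya_n=\Big(\frac{n+1}2+z\Big)\sum_{i=1}^na_{i-1}a_{n-i}.$$
By induction, $a_n=[x^{n+1}]V$. Hence $\sum_na_nx^n=V/x=\varphi(V)$.

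Write $p_s$ for $p_\Delta$ in type $A_s$. Theorem \ref{thm:reduction} with $I=0$ says that $a_n=\sum p_{s_1}\cdots p_{s_r}$, summed over the compositions $(s_1,\dots,s_r)$ of $n$. Therefore $\sum_sp_sx^s=1-1/\varphi(V)$, and \eqref{eq:lagrange} gives $s\,p_s=[u^{s-1}]\varphi'\varphi^{s-2}$. For $s=1$ this is $p_1=\varphi'(0)=q_1$. For $s\geq2$ we have $\varphi'\varphi^{s-2}=(\varphi^{s-1})'/(s-1)$, so
$$p_s=\frac1{s-1}[u^s]\varphi^{s-1}.$$
By \eqref{eq:coeff} this equals $q_s$.
\end{proof}
\end{proposition}

Formula \eqref{eq:V} recovers the type A count of \cite{Igu}.

\section{The general Nakayama case}

We begin with lines and cycles of arbitrary orientation. Cycles with one or two vertices are allowed.

\begin{theorem}\label{thm:linecycle}
Let $A=\F Q/I$ be monomial. Suppose that the underlying graph of $Q$ is a line, or that it is a cycle and $I\neq0$. Then $A$ is $\tau$-tilting finite, and
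$$N_A=\sum_{U\text{ free}}\ \prod_{\Delta}q_{|\Delta|},$$
where $\Delta$ runs over the components of $Q_U$ and $|\Delta|$ is the number of vertices of $\Delta$.
\begin{proof}
The relations are unbranched. In the case of a cycle the set $Q_1$ is not free, so in both cases all components of $Q_U$ have type A. Apply Theorem \ref{thm:reduction} and Proposition \ref{prop:typeA}.
\end{proof}
\end{theorem}

By Lemma \ref{lem:product} it suffices to treat connected Nakayama algebras. For the rest of this section, $A$ is such an algebra. Its quiver is $1\to2\to\dots\to n$, with or without an arrow $n\to1$, and it is monomial. Let $c_i$ be the length of $P_i$, with indices read modulo $n$. In the linear case $c_i\leq n+1-i$ for $1\leq i\leq n$.

\begin{definition}{\textbf{Admissible set.}}
Let $C=\{a_1<\dots<a_r\}$ be a non-empty subset of $\{1,\dots,n\}$. Put $a_{r+1}=a_1+n$ and $s_j=a_{j+1}-a_j$. The \textit{blocks} of $C$ are the cyclic intervals $\{a_j,\dots,a_{j+1}-1\}$. We call $C$ \textit{admissible} if $s_j\leq c_{a_j}$ for all $j$.
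\end{definition}

Let $T_i$ be the matrix with rows and columns indexed by $0,\dots,n-1$ whose non-zero entries are
$$(T_i)_{0,s-1}=q_s\quad(1\leq s\leq\min(c_i,n)),\qquad (T_i)_{d,d-1}=1\quad(1\leq d\leq n-1).$$

\begin{theorem}\label{thm:nakayama}
For every connected Nakayama algebra $A$,
$$N_A=\sum_{C\text{ admissible}}q_{s_1}\cdots q_{s_r}=\tr(T_1T_2\cdots T_n).$$
In particular, the number of complete $\tau$-exceptional sequences is
\begin{equation}\label{eq:complete}
E(A)=\sum_{C\text{ admissible}}\binom{n}{s_1,\dots,s_r}\prod_{j=1}^r(s_j-1)^{s_j-1}.
\end{equation}
\begin{proof}
Send a free set $U$ to the set $C$ of vertices at which no arrow of $U$ ends. The components of $Q_U$ are then the blocks of $C$. There is a non-zero path of length $s-1$ starting at $a$ exactly when $s\leq c_a$. So $U\mapsto C$ is a bijection from free sets to admissible sets, and the first equality is Theorem \ref{thm:linecycle}.

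The trace is the sum of the products $\prod_i(T_i)_{d_i,d_{i+1}}$ over all $(d_1,\dots,d_n)$, where $d_{n+1}=d_1$. In a non-zero product, $d_{i+1}=d_i-1$ whenever $d_i>0$. So $C=\{i:d_i=0\}$ is non-empty, and $d_i$ is the distance from $i$ forward to $C$. The product is $q_{s_1}\cdots q_{s_r}$ if $C$ is admissible and zero otherwise. This proves the second equality.

For \eqref{eq:complete}, set $z=0$ and take the coefficient of $y^n/n!$. Only the leading coefficients of the $q_{s_j}$ contribute.
\end{proof}
\end{theorem}

\begin{example}
Let $A$ be cyclic with $(c_1,c_2,c_3)=(3,2,2)$. The admissible sets are $\{1\}$ and all sets with at least two elements, so $N_A=q_1^3+3q_1q_2+q_3$. At $z=0$ this is $1+7y+19y^2/2!+19y^3/3!$. So there are $7$, $19$ and $19$ sequences of lengths one, two and three.
\end{example}

We now turn \eqref{eq:complete} into a bijection. Regard the vertices as parking places on a circular one-way street. Given $w\in\{1,\dots,n\}^n$, let $n$ cars arrive in turn. Car $i$ goes to place $w_i$ and takes the first vacant place from there on. Let $m_a$ be the number of cars with $w_i=a$, and let $H(a)$ be the number of cars which move from $a$ to $a+1$. Extend both periodically to $\mathbb{Z}$. One car stays at each place, and no car moves on from the place that is filled last. Hence
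\begin{equation}\label{eq:H}
H(a)=H(a-1)+m_a-1,\qquad \min H=0,
\end{equation}
and these conditions determine $H$.

\begin{definition}{\textbf{$A$-parking function.}}
We call $w$ an \textit{$A$-parking function} if the set $C(w)=\{1\leq a\leq n: H(a-1)=0\}$ is admissible. Equivalently, every move made by a car is along an arrow of $Q$, and the arrows used form a free set.
\end{definition}

For the hereditary linear algebra these are the ordinary parking functions, and in that case a bijection of the following kind appears in \cite{GG}. Our construction of modules from a list of tops is a version of Adachi's \cite[Section 2]{Ada}. We need one further result. Here $\Gen X$ is the category of quotients of sums of copies of $X$.

\begin{theorem}\label{thm:MT}\cite[Theorem 5.1]{MT}
Let $X_1\oplus\dots\oplus X_k$ be a basic $\tau$-rigid module with indecomposable summands $X_i$, and put $X_{>i}=\bigoplus_{j>i}X_j$. Suppose that $X_i\notin\Gen X_{>i}$ for all $i$. Let $M_i$ be the quotient of $X_i$ by its largest submodule in $\Gen X_{>i}$. Then $(M_1,\dots,M_k)$ is a $\tau$-exceptional sequence.
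\end{theorem}

\begin{theorem}\label{thm:tops}
Send a complete $\tau$-exceptional sequence $(M_1,\dots,M_n)$ over $A$ to the list $w$ for which $M_i$ has top $S_{w_i}$. This is a bijection onto the set of $A$-parking functions.
\begin{proof}
We first count the $A$-parking functions. By \eqref{eq:H}, we have $C(w)=C$ if and only if the following holds for each block of $C$, say of size $s$: exactly $s$ cars start in the block, and for $0<d<s$ more than $d$ cars start in its first $d$ places. This says that the cars starting in the block form a prime parking function of length $s$. There are $(s-1)^{s-1}$ of these, by a result of Gessel \cite[Exercise 5.49]{Sta}. So by \eqref{eq:complete} there are exactly $E(A)$ $A$-parking functions. It therefore suffices to show that each $A$-parking function $w$ lies in the image of our map.

For integers $a<b\leq a+c_a$, let $M(a,b)$ be the uniserial module with composition factors $S_a,\dots,S_{b-1}$, read from the top. If $b<a+c_a$, then $\tau M(a,b)=M(a+1,b+1)$ \cite[V.4]{ASS}. The image of a non-zero map $M(a',b')\to\tau M(a,b)$ is a quotient of the source and a submodule of the target. So if such a map exists, then after adding a common multiple of $n$ to $a'$ and $b'$ we have
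\begin{equation}\label{eq:cross}
a<a'\leq b<b'.
\end{equation}

For each $a$ there are $m_a$ integers $\ell$ with $H(a-1)\leq\ell\leq H(a)$. For each of them define
$$X(a,\ell)=\begin{cases}P_a&\text{if }\ell=0,\\ M(a,b)\text{ with }b=\min\{j>a:H(j)<\ell\}&\text{if }\ell\geq1.\end{cases}$$
In the second case $H$ is positive at $a,\dots,b-1$. So the path from $a$ to $b$ consists of arrows used by cars, and it is non-zero in $A$. Thus $b<a+c_a$, and $X(a,\ell)$ is a well-defined non-projective module. As $H$ falls by at most one at each step, $H(b)=\ell-1$. Hence the $n$ modules $X(a,\ell)$ with $1\leq a\leq n$ are pairwise non-isomorphic.

Their sum is $\tau$-rigid. Suppose instead that $\Hom(X(a',\ell'),\tau X(a,\ell))\neq0$. Then $\ell\geq1$, and we may write the two modules as $M(a',b')$ and $M(a,b)$ with \eqref{eq:cross} holding. Since $a\leq a'-1<b$, we have
$$H(a')\geq\ell'\geq H(a'-1)\geq\ell>H(b).$$
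So $\ell'\geq1$, $a'<b$ and $H(b)<\ell'$. The definition of $b'$ now gives $b'\leq b$, contrary to \eqref{eq:cross}.

Order these modules as $X_1,\dots,X_n$ so that $X_i$ has top $S_{w_i}$, and so that modules with the same top appear in order of decreasing length. A uniserial module in $\Gen X_{>i}$ is a quotient of a single $X_j$ with $j>i$, so $X_i\notin\Gen X_{>i}$. Theorem \ref{thm:MT} gives a complete $\tau$-exceptional sequence in which $M_i$ is a non-zero quotient of $X_i$. Its list of tops is $w$.
\end{proof}
\end{theorem}

\section{The $\Gamma_n^t$ case}

For $t\geq2$, the algebra $\Gamma_n^t$ is the linear Nakayama algebra with $c_i=\min(t,n+1-i)$. Write $G_n^t=E(\Gamma_n^t)$, with the conventions $G_0^t=1$ and $N_{\Gamma_0^t}=1$. Put
$$\Phi_t(x)=\sum_{s=1}^tq_sx^s,\qquad B_t(x)=\sum_{s=1}^t(s-1)^{s-1}\frac{x^s}{s!},$$
and define complex numbers $\beta_1,\dots,\beta_t$ by $1-B_t(x)=\prod_{j=1}^t(1-\beta_jx)$.

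\begin{theorem}\label{thm:gamma}
For every $t\geq2$,
$$\sum_{n\geq0}N_{\Gamma_n^t}\,x^n=\frac1{1-\Phi_t(x)},\qquad\sum_{n\geq0}G_n^t\frac{x^n}{n!}=\frac1{1-B_t(x)}.$$
Hence $G_n^t=n!\sum_{i_1+\dots+i_t=n}\beta_1^{i_1}\cdots\beta_t^{i_t}$. If $n\leq2t+1$, then
$$G_n^t=(n+1)^{n-1}-2\sum_{s=t+1}^n\binom ns(s-1)^{s-1}(n-s+2)^{n-s-1}.$$
\begin{proof}
Every admissible set contains $1$, so admissible sets correspond to compositions of $n$ with parts at most $t$. Theorem \ref{thm:nakayama} gives the two generating functions, and expanding the second gives the formula in the $\beta_j$.

If $n\leq2t+1$, a composition of $n$ has at most one part $s>t$. The parts before and after it are arbitrary, so
$$N_{\Gamma_n^t}=a_n-\sum_{s=t+1}^nq_s\,[x^{n-s+2}]V^2 .$$
Set $z=0$ and take the coefficient of $y^n/n!$, using \eqref{eq:V} and \eqref{eq:V2}.
\end{proof}
\end{theorem}

For $t=2$ we have $B_2=x+x^2/2$, and we recover the restricted Fubini numbers of \cite{Msa}. For $t=n-1$ we have $N_{\Gamma_n^{n-1}}=a_n-q_n$, which gives the following.

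\begin{corollary}
For $n\geq3$ and $1\leq k\leq n$, the number of $\tau$-exceptional sequences of length $k$ over $\Gamma_n^{n-1}$ is
$$\binom{n+1}{k+1}(n+1)^{k-1}-\binom{n-1}{k-1}(n-1)^{k-1}.$$
In particular, there are $(n+1)^{n-1}-(n-1)^{n-1}$ complete sequences.
\end{corollary}

\begin{remark}
The recurrence in Section 7 of the February 2020 arXiv version of \cite{Msa} gives $102$ for $\Gamma_4^3$, whereas we obtain $98$. There $J(S_3)$ is taken to be hereditary of type $A_3$, contributing $16$ sequences. In fact its indecomposable objects are the five modules $S_1$, $S_2$, $M(1,3)$, $P_2$ and $P_3$. It is equivalent to $\module\Gamma_3^2$ and contributes $12$.
\end{remark}

\begin{remark}
At $z=1$, the leading coefficient of $q_s$ is $2$ for $s=1$ and is the Catalan number $\frac1s\binom{2s-2}{s-1}$ for $s\geq2$. So for complete signed sequences Theorem \ref{thm:gamma} reduces to Asai's recurrence \cite{Asa} for the number of support $\tau$-tilting modules.
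\end{remark}

\section{The $\Lambda_n^t$ case}

For $t\geq2$, the algebra $\Lambda_n^t$ is the cyclic Nakayama algebra with all $c_i=t$. We allow $t>n$. Write $L_n^t=E(\Lambda_n^t)$.

\begin{theorem}\label{thm:lambda}
For every $t\geq2$ and $n\geq1$,
$$N_{\Lambda_n^t}=[x^n]\frac{x\Phi_t'(x)}{1-\Phi_t(x)},\qquad L_n^t=n!\,(\beta_1^n+\dots+\beta_t^n).$$
If $t\geq n$, then for every $k$,
$$\sum_mE_{k,m}(\Lambda_n^t)\,z^m=\binom nk\prod_{j=1}^k(n+jz).$$
If $n\leq2t+1$, then
$$L_n^t=n^n-n\sum_{s=t+1}^n\binom ns(s-1)^{s-1}(n-s+1)^{n-s-1}.$$
\begin{proof}
If the block containing the vertex $1$ has size $s\leq t$, it has $s$ possible positions. The other blocks form a composition of $n-s$ with parts at most $t$. With Theorem \ref{thm:nakayama} this gives the first formula. In the same way, \eqref{eq:complete} gives
$$\sum_{n\geq1}L_n^t\frac{x^n}{n!}=\frac{xB_t'(x)}{1-B_t(x)}=\sum_{j=1}^t\frac{\beta_jx}{1-\beta_jx}.$$

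If $t\geq n$, we may replace $\Phi_t$ by $\sum_{s\geq1}q_sx^s=1-1/\varphi(V)$ without changing the coefficient of $x^n$. By \eqref{eq:lagrange},
$$N_{\Lambda_n^t}=n\,[x^n]\log\varphi(V)=[u^{n-1}]\varphi'\varphi^{n-1}=[u^n]\varphi^n,$$
and \eqref{eq:coeff} gives the third formula.

Finally, if $n\leq2t+1$, then at most one block has size $s>t$, and such a block has $n$ possible starting points. So $N_{\Lambda_n^t}=[u^n]\varphi^n-n\sum_{s=t+1}^nq_sa_{n-s}$. Set $z=0$ and take the coefficient of $y^n/n!$.
\end{proof}
\end{theorem}

The case $t\geq n$ contains Msapato's count $n^n$, and it matches the type B count of \cite{IS}. For $t=2$ we get
$$L_n^2=n!\left(\Big(\frac{1+\sqrt3}2\Big)^n+\Big(\frac{1-\sqrt3}2\Big)^n\right).$$
Some values are listed below.

\begin{center}
\begin{tabular}{c|rrrrrrr}
$n$&1&2&3&4&5&6&7\\\hline
$G_n^2$&1&3&12&66&450&3690&35280\\
$G_n^3$&1&3&16&98&770&7370&81480\\
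$G_n^4$&1&3&16&125&1040&10610&128730\\\hline
$L_n^2$&1&4&15&84&570&4680&44730\\
$L_n^3$&1&4&27&148&1170&11400&125090\\
$L_n^4$&1&4&27&256&1845&18690&230930
\end{tabular}
\end{center}

\begin{corollary}
Fix $t\geq2$ and let $\rho_t$ be the positive solution of $B_t(x)=1$. As $n\to\infty$,
$$G_n^t\sim\frac{n!}{\rho_t^{\,n+1}B_t'(\rho_t)},\qquad L_n^t\sim\frac{n!}{\rho_t^{\,n}}.$$
The growth rate $1/\rho_t$ increases strictly with $t$ and tends to $e$.
\begin{proof}
The coefficients of $x,\dots,x^t$ in $B_t$ are positive. So $\rho_t$ is a simple root of $1-B_t$, and by the triangle inequality it is the only root of modulus at most $\rho_t$. The asymptotics follow from the generating functions, and $\rho_{t+1}<\rho_t$ since $B_{t+1}(\rho_t)>1$.

Let $B=\sum_{s\geq1}(s-1)^{s-1}x^s/s!$. By Proposition \ref{prop:typeA}, we have $\sum_{j\geq0}B^j=\sum_n(n+1)^{n-1}x^n/n!$. By Stirling's formula this converges at $x=1/e$, so $B(1/e)<1$ and $\rho_t>1/e$. For any $x>1/e$ the series $B(x)$ diverges, so $\rho_t<x$ for large $t$.
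\end{proof}
\end{corollary}

\section{The radical square zero case}

The relations of an algebra with radical square zero are unbranched, whatever its quiver. So Theorem \ref{thm:reduction} specialises as follows.

\begin{theorem}
Let $A=\F Q/I$ be $\tau$-tilting finite with $\rad^2A=0$. Then $N_A=\sum_U\prod_\Delta p_\Delta$. Here $U$ runs over the sets of arrows for which every vertex of $Q_U$ is a source or a sink, and $\Delta$ runs over the components of $Q_U$. These are Dynkin quivers, and the $p_\Delta$ are determined by Lemma \ref{lem:dynkin}.
\begin{proof}
A set $U$ is free exactly when $Q_U$ has no path of length two.
\end{proof}
\end{theorem}

For these algebras, the finiteness criterion in Theorem \ref{thm:reduction} is due to Adachi \cite{Ada2}. Aoki \cite{Aok} gave a reduction to hereditary algebras for their torsion classes.

\begin{example}
Let $Z_n$ be the radical square zero algebra on the quiver $1\rightleftarrows2\rightleftarrows\dots\rightleftarrows n$. The components of $Q_U$ are intervals, and an interval with at least two vertices has two possible orientations. With $E(Z_0)=1$, we obtain
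$$\sum_{n\geq0}E(Z_n)\frac{x^n}{n!}=\Big(1-x-2\sum_{s\geq2}(s-1)^{s-1}\frac{x^s}{s!}\Big)^{-1}.$$
The values for $n=1,2,3,4$ are $1,4,26,238$.
\end{example}

\section{Justification}

We finish by explaining why Theorem \ref{thm:reduction} needs a hypothesis on the relations. For any $\tau$-tilting finite monomial algebra, its proof shows that the right hand side of \eqref{eq:reduction} is the total weight of the flags with free support. So it is always a coefficientwise lower bound for $N_A$. The bound can be strict as soon as the quiver has a branch point.

\begin{proposition}
Let $Q$ have arrows $\alpha\colon1\to2$, $\beta\colon2\to3$ and $\gamma\colon2\to4$, and let $A=\F Q/\langle\alpha\beta\rangle$. Then \eqref{eq:reduction} undercounts the complete $\tau$-exceptional sequences over $A$.
\begin{proof}
The algebra is a quotient of a path algebra of type $D_4$, so it is $\tau$-tilting finite. Let $X_{23}$, $X_{24}$ and $X_{124}$ be the uniserial modules with the indicated composition factors. Then
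$$\{S_1,S_2,S_3,S_4\},\quad\{S_1,X_{24},X_{23}\},\quad\{X_{124},X_{23}\},\quad\{X_{23}\},\quad\emptyset$$
is a flag of length four. Its support is $\{\alpha,\beta,\gamma\}$, which is not free.
\end{proof}
\end{proposition}

In this example $\alpha\gamma\neq0$, so the relation $\alpha\beta$ is not unbranched. We do not have a formula covering all monomial algebras with such relations.

\end{document}
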